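\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{nota}[equation]{Notation}

\newcommand\tta{\mathtt{a}}
\newcommand\ttb{\mathtt{b}}
\newcommand\ttc{\mathtt{c}}
\newcommand\wrd[1]{\mathtt{#1}}
\newcommand\PRES[2]{\langle#1\mid#2\rangle^{+}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title{One-relation monoids, finite index, and complete rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{One-relation monoid, complete rewriting system, normal form, divisibility, submonoid of finite index}
\subjclass{20M05, 68Q42}

\begin{document}

\begin{abstract}
It is an old problem whether every one-relation monoid admits a finite complete rewriting system. We show that the answer is negative up to finite index: in an explicit one-relation monoid on three generators, the kernel of a homomorphism onto~$\mathbb Z/10\mathbb Z$ is finitely presented and of finite derivation type, but admits no finite complete rewriting system over any generating set. The problem for one-relation monoids themselves remains open.
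\end{abstract}

\maketitle

In 1985, D.\,Kapur and P.\,Narendran~\cite{KaN} showed that the monoid defined by the relation $\wrd{aba}=\wrd{bab}$ has no finite complete rewriting system over $\{\tta,\ttb\}$, although it gets one when a single generator is added; see also~\cite{Jan}. Whether adding generators always works for a one-relation monoid is a long-standing problem~\cite{Kfo,Nyb}. The classical obstructions, which go back to Squier~\cite{Squ,SOK}, are of no use here, since one-relation monoids have finite derivation type~\cite{Kob} and are of type~$\mathrm{FP}_\infty$~\cite{GrS}. We refer to~\cite{GrL} for recent progress in the case of one-relator groups.

A second classical problem is the behaviour of finite complete rewriting systems in finite index. Their existence passes from a group to its finite extensions~\cite{GSm}, and the converse was asked in~\cite{PrW}. For semigroups, it passes to subsemigroups with finite complement~\cite{WoW}. Here we consider the counterpart of a normal subgroup of finite index, namely the kernel of a homomorphism onto a finite group.

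\begin{main}
Put $g=\wrd{bababcabcb}$ and $h=\wrd{abcbab}$, and let $M$ be the monoid with generators $\tta,\ttb,\ttc$ and the single relation $ghg^2=h$. The elements of~$M$ whose length is a multiple of~$10$ form a finitely presented submonoid of finite derivation type that admits no finite complete rewriting system over any generating set.
\end{main}

To the best of our knowledge, no such example was known. It follows that either $M$ is a counterexample for the first problem, or the existence of a finite complete rewriting system does not pass to finitely presented submonoids of finite index, even in a one-relation monoid. We do not decide between these alternatives, so we do not settle the first problem. What we prove about~$M$ itself is that adding one generator does not suffice (Corollary~\ref{C:Five}).

The argument confronts the local nature of irreducibility with the non-local nature of divisibility. In the Baumslag--Solitar relation $ghg^2=h$, moving $h$ to the left across a power of~$g$ makes that power longer. The words $g$ and~$h$ are chosen to overlap so as to produce two further effects. First, some element contains an inexhaustible supply of factors~$h$. Placed after a long power of~$g$, it makes the product left-divisible by~$h$, and no rewriting can eliminate the long power. Second, there are arbitrarily large families of distinct elements that become equal when multiplied by~$h$ on the right. A normal form must then transmit information across a long power of~$g$, which is impossible in the submonoid. Pumping arguments against finite complete rewriting systems are classical; they appear in~\cite{KaN} for a fixed alphabet and in~\cite{CGM} for arbitrary generating sets.

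There are four sections. Section~\ref{S:Words} contains the background about presentations and normal forms. In Section~\ref{S:Monoid}, we establish the two properties of~$M$ just described. The theorem is proved in Section~\ref{S:Cycles}, and Section~\ref{S:Appli} gives the application to~$M$ itself.

%%%%%%%%
\section{Words and normal forms}
\label{S:Words}

This section sets up the terminology and isolates the only property of complete rewriting systems that will be used.

\subsection{Presented monoids}

For $A$ a finite alphabet, $A^*$ is the free monoid on~$A$ and $|w|$ is the length of a word~$w$. We denote by $\PRES{A}{u=v}$ the quotient of~$A^*$ by the least congruence~$\equiv$ that satisfies $u\equiv v$. Outside presentations, the sign~$=$ between words means literal equality. A word is called \emph{rigid} if it is alone in its $\equiv$-class. We say that $w$ is \emph{left-divisible} by~$y$ if $w\equiv yy'$ holds for some~$y'$. For $w$ nonempty, $w^\infty$ is the infinite word $www\cdots$.

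We shall use the following classical result.

\begin{prop}[Adian~\cite{Adi}, see~\cite{Nyb}]
\label{P:Adian}
If the nonempty words $u,v$ have different first letters and different last letters, then $\PRES{A}{u=v}$ embeds in a group. In particular, it is cancellative.
\end{prop}

\begin{nota}
Assume $M=\PRES{A}{u=v}$ and $d$ divides $|u|-|v|$. Then the length induces a homomorphism from~$M$ onto~$\mathbb Z/d\mathbb Z$. The preimage of~$0$ is denoted by~$M^{(d)}$.
\end{nota}

\begin{lemm}
\label{L:FinPres}
The monoid~$M^{(d)}$ is finitely presented and has finite derivation type.
\end{lemm}

\begin{proof}
The words whose length is a multiple of~$d$ form a free monoid based on~$A^d$. Every application of $u=v$ in such a word is, in a unique way, an application of one of the finitely many relations $yuy'=yvy'$ in which $|y|,|y'|<d$ holds and $d$ divides~$|yuy'|$. So these relations present~$M^{(d)}$, and the associated derivation graph is a union of connected components of that of~$M$.

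By~\cite{Kob}, $M$ has finite derivation type: the loops of its derivation graph are generated, up to homotopy, by the two-sided translates of finitely many loops and by the squares that exchange two disjoint applications of the relation. Up to translation by words over~$A^d$, there are finitely many such translates, and finitely many squares in which the two applications are less than $d$ letters apart. In every other square, the two applications remain disjoint in the presentation of~$M^{(d)}$. Hence the latter has a finite homotopy base.
\end{proof}

\subsection{Local cross-sections}

A rewriting system is \emph{complete} if it is terminating and confluent. Each element of the presented monoid is then represented by exactly one word that contains no left-hand side of a rule.

\begin{defi}
\label{D:Local}
A \emph{local cross-section} for a monoid~$N$ consists of a finite alphabet~$X$, a homomorphism $\pi:X^*\to N$, and a set $L\subseteq X^*$ such that $\pi$ maps $L$ bijectively onto~$N$ and, for some finite set~$F$, the set~$L$ consists of all words with no factor in~$F$. The words of~$L$ are called \emph{normal}.
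\end{defi}

Thus a monoid that admits a finite complete rewriting system admits a local cross-section with the same alphabet. Every factor of a normal word is normal. Moreover, if $K\ge1$ bounds the lengths of the words of~$F$, we have the gluing rule
\begin{equation}
\label{E:Glue}
\text{if $\xi\zeta$ and $\zeta\eta$ are normal and $|\zeta|\ge K$ holds, then $\xi\zeta\eta$ is normal.}
\end{equation}

%%%%%%%%
\section{The monoid $M$}
\label{S:Monoid}

From now on, $A$ is $\{\tta,\ttb,\ttc\}$ and $M$ is the monoid of the theorem. This section deals with equivalence classes of words only, and no normal form is involved.

\subsection{The presentation}

\begin{nota}
We put $p=\wrd{abc}$ and $q=\wrd{bab}$, so that we have
\[
h=pq=\wrd{abcbab},\qquad g=qpp\ttb=\wrd{bababcabcb}.
\]
We write $u$ for $ghg^2$, so $M$ is $\PRES{A}{u=h}$. Both $u$ and~$h$ end with~$\ttb$, and we define $u'$ and~$h'$ by $u=u'\ttb$ and $h=h'\ttb$.
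\end{nota}

We have $|g|=10$, $|h|=6$, and $|u|=36$, so $M^{(10)}$ is defined. The overlaps that matter are
\begin{equation}
\label{E:Overlap}
g\,\wrd{ab}=qp\,h,\qquad p\ttb\,h=h\,\ttc q.
\end{equation}
In a power of~$g$, no letter~$\ttc$ is followed by~$\wrd{ba}$, whereas each of $u,h,u',h'$ contains~$\wrd{cba}$. Therefore,
\begin{equation}
\label{E:Rigid}
\text{every finite factor of~$g^\infty$ is rigid.}
\end{equation}

By~\eqref{E:Overlap}, the word $g\,\wrd{ab}$ is not rigid. We need very little information about its class.

\begin{lemm}
\label{L:Detour}
Assume $G\equiv g\,\wrd{ab}$ and $G\ne g\,\wrd{ab}$. Then $G$ begins with~$\ttb$, it does not begin with~$g$, and it does not end with~$\wrd{ab}$.
\end{lemm}

\begin{proof}
Let $M'=\PRES{A}{u'=h'}$, a quotient of~$M$. The word~$u'$ begins with~$\ttb$ and ends with~$\ttc$, while $h'$ begins and ends with~$\tta$. So $M'$ is cancellative by Proposition~\ref{P:Adian}. The words $g$ and~$\wrd{ab}$ do not contain~$\wrd{cba}$, so they are rigid for~$M'$ as well. Hence $G=gy$ would imply $y=\wrd{ab}$, and $G=y\,\wrd{ab}$ would imply $y=g$. Both are excluded.

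Next, consider a derivation from $g\,\wrd{ab}$ to~$G$. If the first letter changes at some step, then, just before the first such step, the current word begins with~$u$. That word begins with~$g$ and differs from~$g\,\wrd{ab}$, which was just shown to be impossible.
\end{proof}

\subsection{Standard words}

We now describe a family of words that is closed under~$\equiv$.

\begin{defi}
A \emph{detour} is a word $G\ttc q$ with $G$ as in Lemma~\ref{L:Detour}; the letter~$\ttc$ that follows~$G$ is called its \emph{wall}. A \emph{block} is $g$, or~$h$, or a detour. A block~$B$ other than~$g$ ends with~$q$, and $B^\circ$ denotes~$B$ with that final~$q$ deleted. A word is called \emph{standard} if it admits a decomposition
\begin{equation}
\label{E:Standard}
B_1\cdots B_{r-1}\,B_r^\circ\,Z
\end{equation}
with $r\ge1$, where $B_1,\dots,B_r$ are blocks, $B_r$ is not~$g$, and $Z$ begins with~$\tta$ and is left-divisible by~$h$.
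\end{defi}

Note that $h^\circ$ is~$p$, that every detour is equivalent to~$gh$, and that $gt$ is standard whenever $t$ is. Replacing each detour with~$gh$ in the sequence $B_1,\dots,B_r$ yields a sequence
\[
g^{d_0}h\,g^{d_1}h\cdots g^{d_n}h,
\]
called the \emph{shadow} of the decomposition. The \emph{value} of the decomposition is the number $\sum_i d_i(-1/2)^i$. It is not changed when a factor~$h$ of the shadow is replaced with $ghg^2$, nor when $h$ is appended at the end.

Here is the first property of~$M$ we need.

\begin{prop}
\label{P:Hidden}
{\rm(i)} Every standard word is left-divisible by~$h$.

{\rm(ii)} Every word that is equivalent to $g^kph\ttb$ has the form $y\,g^j\,t$ with $t$ standard and $j\ge k/2-1$.
\end{prop}

The proof relies on the following closure property.

\begin{lemm}
\label{L:Closed}
Assume that $w$ has a decomposition~\eqref{E:Standard} and $w'$ is obtained from~$w$ by applying the relation once. Then $w'$ has a decomposition~\eqref{E:Standard} with the same value.
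\end{lemm}

\begin{proof}
Let $\omega$ be the occurrence of~$u$ or~$h$ that is replaced. Inside $u$ and~$h$, every letter~$\ttc$ is preceded by~$\wrd{ab}$. Hence, by Lemma~\ref{L:Detour}, $\omega$ contains no wall. We distinguish cases according to the place where $\omega$ starts.

\smallskip
\emph{Case 1: $\omega$ starts in~$Z$.} Then $Z$ is replaced with an equivalent word, and we are done if the latter begins with~$\tta$. Otherwise, we have $Z=hZ_1$, and $Z$ is replaced with $uZ_1=q\cdot p\cdot p\ttb hg^2Z_1$. Using~\eqref{E:Overlap}, we find
\[
w'=B_1\cdots B_r\;h^\circ\;(h\,\ttc q\,g^2Z_1).
\]
This is a decomposition of the required type, with $h$ appended to the shadow.

\smallskip
\emph{Case 2: $\omega$ starts in the factor~$G$ of a detour.} As $\omega$ does not reach the wall, it lies inside~$G$, which is replaced with an equivalent word~$G'$. The detour becomes another detour or, for $G'=g\,\wrd{ab}$, the two blocks $g,h$. The shadow is unchanged.

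\smallskip
In the remaining cases, $\omega$ starts in a block~$g$, in a block~$h$ (possibly truncated to~$h^\circ$), or in the final~$q$ of a detour. For $i<r$, the part of~$w$ that follows~$B_i$ begins
\begin{equation}
\label{E:Next}
\begin{cases}
\text{with $\ttb$}&\text{if $B_{i+1}$ is $g$ or a detour,}\\
\text{with $\wrd{abcb}$}&\text{if $B_{i+1}$ is $h$ and $i+1<r$ holds,}\\
\text{with $\wrd{abca}$}&\text{if $B_{i+1}$ is $h$ and $i+1=r$ holds.}
\end{cases}
\end{equation}

\smallskip
\emph{Case 3: $\omega$ starts in such a place and is an occurrence of~$h$.} Then $\omega$ begins with~$\wrd{abcb}$. By~\eqref{E:Next}, it does not start in a final factor~$q$ of a block. It does not start in~$h^\circ$, since $Z$ begins with~$\tta$. Two possibilities remain.

Either $\omega$ is a block $B_i=h$ with $i<r$. It is replaced with the four blocks $g,h,g,g$, and the value is unchanged.

Or $\omega$ consists of the last four letters of a block $B_i=g$ and the next two letters~$\wrd{ab}$. Then $B_{i+1}$ is~$h$ by~\eqref{E:Next}. The factor $g\,\wrd{ab}$ is replaced with $G=qpu$, so $B_i$ and~$B_{i+1}$ merge into the detour~$G\ttc q$. The shadow is unchanged.

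\smallskip
\emph{Case 4: $\omega$ starts in such a place and is an occurrence of~$u$.} Then $\omega$ begins with~$\wrd{bababca}$. By~\eqref{E:Next}, it does not start at the last letter of a block. Inspecting the other letters~$\ttb$ of $g$, $h$, and~$q$ leaves two possibilities again.

Either $\omega$ starts at the first letter of a block $B_i=g$. By~\eqref{E:Next}, we have $B_{i+1}=h$ and $i+1<r$, and $B_{i+2}$ is $g$ or a detour~$G\ttc q$. In the latter case, as $\omega$ contains no wall, $G$ would begin with~$g$, contradicting Lemma~\ref{L:Detour}. So $B_{i+2}$ is~$g$ and, by the same argument, so is~$B_{i+3}$. In particular, we have $i+3<r$. These four blocks are replaced with the block~$h$, and the value is unchanged.

Or $\omega$ starts at the first letter of the final~$q$ of a block~$B_i\ne g$, and this block is followed by~$\wrd{abca}$. By~\eqref{E:Next}, we have $i=r-1$ and $B_r=h$. Writing $qpZ=uZ_1$, we obtain
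\[
w'=B_1\cdots B_{r-2}\;B_{r-1}^\circ\;(hZ_1),
\]
a decomposition whose shadow is the previous one with its last~$h$ deleted.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Hidden}]
(i) A standard word with shadow~$Sh$ is equivalent to $SphZ_1$ for some~$Z_1$. By~\eqref{E:Overlap}, we have
\[
ph\equiv pu=pq\cdot p\cdot p\ttb h\cdot g^2=h\cdot ph\cdot\ttc qg^2,
\]
so $ph$ is left-divisible by every power of~$h$. Hence our word is left-divisible by~$Sh^2$, which has a prefix of the form $g^mhg^ih$. Now $g^lhg^{2l}\equiv h$ holds for every~$l\ge0$, and we deduce
\[
g^mhg^ih\equiv g^mhg^i\,(g^{2m}hg^{4m})=(g^mhg^{2m})\,g^ihg^{4m}\equiv h\,g^ihg^{4m}.
\]

(ii) The word $g^kph\ttb$ has the decomposition $g\cdots g\,h^\circ\,(h\ttb)$, whose value is~$k$. By Lemma~\ref{L:Closed}, every equivalent word has a decomposition of value~$k$. The value is at most $2\max_id_i$, so the shadow contains at least $k/2$ consecutive entries~$g$. All of them, except possibly the last one, come from blocks equal to~$g$. The part of the word that follows these blocks is standard.
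\end{proof}

\subsection{Words that merge after multiplication by~$h$}

The second property of~$M$ is a strong failure of right-cancellativity.

\begin{nota}
For $0\le n<r$, we put $s_{r,n}=(u')^{r-n}\,(h')^n\,p\ttb$.
\end{nota}

We have $|u'|=35$ and $|h'|=5$, so the length of~$s_{r,n}$ is congruent to $5r+4$ modulo~$10$, whatever $n$ is.

\begin{prop}
\label{P:Merge}
Assume that $w$ is any word and $0\le n,n'<r$ holds.

{\rm(i)} If $t$ is left-divisible by~$h$, we have $ws_{r,n}t\equiv ws_{r,n'}t$.

{\rm(ii)} If $e$ is a finite prefix of~$g^\infty$, every word that is equivalent to $ws_{r,n}e$ has the form~$ye$ with $y\equiv ws_{r,n}$.

{\rm(iii)} For $n\ne n'$, the words $ws_{r,n}$ and $ws_{r,n'}$ are not equivalent.
\end{prop}

\begin{proof}
(i) We have $p\ttb h=h\ttc q\equiv u\ttc q$, so $p\ttb t$ is left-divisible by~$\ttb$. If a word~$y$ is left-divisible by~$\ttb$, then $h'y\equiv u'y$ holds, and $u'y$ again begins with~$\ttb$. So we can replace the factors~$h'$ of~$s_{r,n}t$ with~$u'$ from right to left, getting $s_{r,n}t\equiv s_{r,0}t$.

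(ii) The word~$u'$ ends with~$\ttc p$. So $ws_{r,n}e$ ends with $\ttc R$, where $R$ is $p\,(h')^n\,p\ttb\,e$, a word that begins with~$\wrd{abca}$. We claim that, in every word~$y_0\ttc R$, each occurrence of~$u$ or~$h$ lies inside~$y_0$.

An occurrence that contains the displayed letter~$\ttc$ also contains the next letter~$\tta$, since $u$ and~$h$ end with~$\ttb$. But $h$ does not contain~$\wrd{ca}$, and every factor~$\wrd{ca}$ of~$u$ extends inside~$u$ to~$\wrd{cabcb}$, whereas here we read~$\wrd{cabca}$. So there is no such occurrence. Moreover, no occurrence lies inside~$R$, because $R$ does not contain~$\wrd{cbab}$: its only factors~$\wrd{cba}$ are at the end of the factors~$h'$, and they are followed by~$\tta$. This proves the claim. Hence no derivation starting from $ws_{r,n}e$ involves the suffix~$\ttc R$, and the result follows.

(iii) By the above argument with $e$ empty, every word equivalent to~$ws_{r,n}$ ends with $\ttc\,(h')^np\ttb$. For $n<n'$, the word $ws_{r,n'}$ ends with $\tta\,(h')^np\ttb$.
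\end{proof}

%%%%%%%%
\section{Normal words along a power of~$g$}
\label{S:Cycles}

Together with Lemma~\ref{L:FinPres}, the following result gives the theorem.

\begin{prop}
\label{P:Main}
The monoid~$M^{(10)}$ admits no local cross-section. Therefore, it admits no finite complete rewriting system.
\end{prop}

In view of Section~\ref{S:Appli}, we treat $M$ and~$M^{(10)}$ simultaneously for as long as possible. So we assume that $d$ is $1$ or~$10$ and that $(X,\pi,L)$ is a local cross-section for~$M^{(d)}$, with $K$ as in~\eqref{E:Glue}. Discarding useless letters, we may assume $X\subseteq L$. For each~$x$ in~$X$, we choose a word~$\varphi(x)$ of~$A^*$ that represents~$\pi(x)$, and we extend~$\varphi$ to a homomorphism on~$X^*$. The length of~$\varphi(x)$ is a multiple of~$d$. It is not zero, since the empty word is the only normal word that represents~$1$.

\subsection{Cycles}

For $0\le\theta\le9$, write $g=e_\theta f_\theta$ with $|e_\theta|=\theta$, and put $g_\theta=f_\theta e_\theta$. So $e_\theta g_\theta=ge_\theta$ holds.

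\begin{defi}
A \emph{cycle of phase~$\theta$} is a nonempty word~$z$ of~$X^*$ such that all powers of~$z$ are normal and $\varphi(z)$ is a power of~$g_\theta$.
\end{defi}

\begin{lemm}
\label{L:Unique}
If $z$ and~$z'$ are cycles of the same phase, we have $z^\infty=z'^{\,\infty}$.
\end{lemm}

\begin{proof}
Write $\varphi(z)=g_\theta^\alpha$ and $\varphi(z')=g_\theta^\beta$ with $\alpha,\beta\ge1$. The words $z^\beta$ and~$z'^{\,\alpha}$ are normal and represent the same element, so they coincide.
\end{proof}

\begin{nota}
We denote by~$\Theta$ the set of all phases of cycles. For $\theta$ in~$\Theta$, we fix a cycle~$z_\theta$ of phase~$\theta$, define $\alpha_\theta$ by $\varphi(z_\theta)=g_\theta^{\alpha_\theta}$, and let $\zeta_\theta$ be the prefix of~$z_\theta^\infty$ of length~$K$.
\end{nota}

For every~$j\ge0$, the word $z_\theta^j\zeta_\theta$ is a prefix of~$z_\theta^\infty$. So it is normal, and it begins and ends with~$\zeta_\theta$. Applying~\eqref{E:Glue} twice, we obtain:
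\begin{equation}
\label{E:Pump}
\text{if $\xi\zeta_\theta$ and $\zeta_\theta\eta$ are normal, then so is $\xi\,z_\theta^j\,\zeta_\theta\,\eta$ for every~$j\ge0$.}
\end{equation}

\begin{lemm}
\label{L:Long}
There exists a number~$D$ with the following property. If $W$ is normal and $\varphi(W)=y\,e\,y'$ holds, with $e$ a prefix of~$g^\infty$ of length at least~$D$, then we can write $W=\xi\,\zeta_\theta\,\eta$ with $\theta$ in~$\Theta$ and $\varphi(\xi)=y\,g^ie_\theta$, where $g^ie_\theta$ is a prefix of~$e$.
\end{lemm}

\begin{proof}
The letters of~$W$ whose images lie inside~$e$ form a factor~$W_0$ of~$W$. As $X$ is finite, the length of~$W_0$ exceeds $10|X|^K+K$ when $D$ is large enough. With each position in~$W_0$ that is followed by at least $K$ letters of~$W_0$, associate the word formed by the next $K$ letters, and the residue modulo~$10$ of the corresponding position in~$e$. Two positions receive the same pair, say $(\zeta,\theta)$. Let $\xi$ be the prefix of~$W$ that ends at the first one, and let $z$ be the word between them.

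Then $\varphi(\xi)$ has the expected form, and $\varphi(z)$ is a power of~$g_\theta$. The normal word~$z\zeta$ begins with~$\zeta$, so it is the prefix of~$z^\infty$ of length $|z|+K$. Hence it contains every factor of~$z^\infty$ of length at most~$K$, and all powers of~$z$ are normal. So $z$ is a cycle of phase~$\theta$, and Lemma~\ref{L:Unique} gives $\zeta=\zeta_\theta$.
\end{proof}

\subsection{Leaving and entering a cycle}

We first look at what may follow a cycle.

\begin{defi}
A phase~$\theta$ of~$\Theta$ is called \emph{open} if there exists~$\eta$ such that $\zeta_\theta\eta$ is normal and $e_\theta\,\varphi(\zeta_\theta\eta)$ is a standard word.
\end{defi}

\begin{lemm}
\label{L:Open}
There exists an open phase.
\end{lemm}

\begin{proof}
Choose $k\ge2D+2$. The length of $g^kph\ttb$ is $10k+10$, so this word represents an element of~$M^{(d)}$. Let $W$ be the corresponding normal word. By Proposition~\ref{P:Hidden}(ii), we have $\varphi(W)=yg^jt$ with $j\ge D$ and $t$ standard. Lemma~\ref{L:Long} gives $W=\xi\zeta_\theta\eta$ with $\varphi(\xi)=yg^ie_\theta$ and $i\le j$. Then $e_\theta\,\varphi(\zeta_\theta\eta)$ is $g^{j-i}t$, which is standard.
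\end{proof}

We turn to what may precede a cycle.

\begin{defi}
A word~$s$ of~$A^*$ is said to \emph{enter} a phase~$\theta$ of~$\Theta$ if there exists~$\xi$ such that $\xi\zeta_\theta$ is normal and $\varphi(\xi)=y\,g^ie_\theta$ holds for some $i\ge0$ and some~$y\equiv s$.
\end{defi}

\begin{lemm}
\label{L:Enter}
Every word $ws_{r,n}$ enters some phase~$\theta$ such that $d$ divides $|w|+5r+4+\theta$.
\end{lemm}

\begin{proof}
Choose a prefix~$e$ of~$g^\infty$ of length at least~$D$ such that $10$ divides $|ws_{r,n}e|$, and let $W$ be the normal word for the element represented by $ws_{r,n}e$. By Proposition~\ref{P:Merge}(ii), we have $\varphi(W)=ye$ with $y\equiv ws_{r,n}$. Lemma~\ref{L:Long} provides a prefix~$\xi\zeta_\theta$ of~$W$ with $\varphi(\xi)=yg^ie_\theta$. The length of~$\varphi(\xi)$ is a multiple of~$d$, and it is congruent to $|w|+5r+4+\theta$ modulo~$10$.
\end{proof}

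\begin{lemm}
\label{L:Few}
Assume that $\theta$ is open. Then, for all~$w$ and~$r$, there are at most $\alpha_\theta$ values of~$n$ such that $ws_{r,n}$ enters~$\theta$.
\end{lemm}

\begin{proof}
Let $\eta$ witness that $\theta$ is open, and put $t=e_\theta\,\varphi(\zeta_\theta\eta)$. Assume that there are more than $\alpha_\theta$ values of~$n$. Then we find $n\ne n'$ and normal words $\xi\zeta_\theta$, $\xi'\zeta_\theta$ satisfying
\[
\varphi(\xi)=y\,g^ie_\theta,\quad y\equiv ws_{r,n},\qquad
\varphi(\xi')=y'g^{i'}e_\theta,\quad y'\equiv ws_{r,n'},
\]
with $i$ and~$i'$ congruent modulo~$\alpha_\theta$. Choose $j,j'\ge0$ such that $i+j\alpha_\theta$ and $i'+j'\alpha_\theta$ are equal, say to~$m$. By~\eqref{E:Pump}, the words
\[
W=\xi\,z_\theta^{j}\,\zeta_\theta\eta\qquad\text{and}\qquad W'=\xi'z_\theta^{j'}\zeta_\theta\eta
\]
are normal. Using $e_\theta g_\theta=ge_\theta$, we compute $\varphi(W)=y\,g^mt$ and $\varphi(W')=y'g^mt$.

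The word $g^mt$ is standard, hence left-divisible by~$h$ by Proposition~\ref{P:Hidden}(i). So Proposition~\ref{P:Merge}(i) gives $\varphi(W)\equiv\varphi(W')$. As $W$ and~$W'$ are normal, we deduce $W=W'$, whence $y=y'$. This contradicts Proposition~\ref{P:Merge}(iii).
\end{proof}

In~$M^{(10)}$, a word has no choice about the phase it enters, and this yields the contradiction.

\begin{proof}[Proof of Proposition~\ref{P:Main}]
Assume that $M^{(10)}$ admits a local cross-section, and apply the above results with $d=10$. By Lemma~\ref{L:Open}, there is an open phase~$\theta$. Choose $r>\alpha_\theta$, and then a word~$w$ such that $10$ divides $|w|+5r+4+\theta$. By Lemma~\ref{L:Enter}, each of the $r$ words $ws_{r,0},\dots,ws_{r,r-1}$ enters~$\theta$. This contradicts Lemma~\ref{L:Few}.
\end{proof}

%%%%%%%%
\section{Rewriting systems for $M$ itself}
\label{S:Appli}

For $d=1$, the last step fails, because a word may enter a phase that is not open. Every local cross-section for~$M$ must use this possibility, and this constrains its alphabet.

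\subsection{Cut sets}

If $z$ is a cycle of phase~$\theta$ and $z=z'z''$ holds, then $z''z'$ is a cycle whose phase is $\theta+|\varphi(z')|$ modulo~$10$. We call the set of all phases so obtained the \emph{cut set} of~$z$. It records the places where the letters of~$z^\infty$ cut the periodic word~$g^\infty$. By Lemma~\ref{L:Unique}, two cut sets are equal or disjoint.

\begin{prop}
\label{P:Two}
Every local cross-section for~$M$ has two cycles with disjoint cut sets.
\end{prop}

\begin{proof}
By Lemma~\ref{L:Open}, there is an open phase~$\theta$, say with witness~$\eta$. We claim that every phase~$\theta'$ in the cut set of~$z_\theta$ is open. Write $z_\theta=z'z''$, with $z''z'$ of phase~$\theta'$. By~\eqref{E:Pump}, the word $z''\zeta_\theta\eta$ is normal. It begins with~$\zeta_{\theta'}$, since $z''\zeta_\theta$ is a prefix of~$(z''z')^\infty$. Finally, $e_{\theta'}\varphi(z'')$ has the form~$g^ie_\theta$, so $e_{\theta'}\varphi(z''\zeta_\theta\eta)$ is standard. This proves the claim.

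Now choose $r$ larger than the sum of the numbers~$\alpha_{\theta'}$ for~$\theta'$ in~$\Theta$. By Lemmas~\ref{L:Enter} and~\ref{L:Few}, some word~$s_{r,n}$ enters a phase that is not open. The cut set of the corresponding cycle is disjoint from that of~$z_\theta$.
\end{proof}

\subsection{The number of generators}

\begin{coro}
\label{C:Five}
A finite complete rewriting system for the three-generator monoid~$M$, if there is one, has at least five generators.
\end{coro}

\begin{proof}
Consider the associated local cross-section. The words $\tta,\ttb,\ttc$ are rigid, so each of them is the image under~$\varphi$ of a letter of~$X$. Let $z,z'$ be cycles with disjoint cut sets, named so that $0$ is not in the cut set of~$z$. Then the image of some letter~$x$ of~$z$ covers the junction between two consecutive factors~$g$, hence it contains~$\wrd{bb}$. The factor~$\wrd{bb}$ occurs only once per period in~$g^\infty$, so $\varphi(x)$ determines the phase at which it starts. As the cut sets are disjoint, $x$ does not occur in~$z'$. The cut set of~$z'$ does not contain all phases, so some letter~$x'$ of~$z'$ satisfies $|\varphi(x')|\ge2$. This gives five distinct letters in~$X$.
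\end{proof}

\end{document}
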